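\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\q}{\mathbf q}
\newcommand{\bq}{\bar{\mathbf q}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{exmp}[teo]{Example}
\numberwithin{equation}{section}

\title[Strong local survival is not monotone: a short proof]
{A short proof that strong local survival \\ of branching random walks is not monotone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertacchi and Zucca showed that, as the reproduction speed grows, the continuous-time branching random walk on a homogeneous tree with one fast loop passes from strong to non-strong and back to strong local survival. We give a short, self-contained proof of the whole phase diagram, critical points included. The non-strong phase is the set of speeds at which one Galton--Watson process survives while a second one, whose mean solves a quadratic equation, dies out. The proof needs no infinite-dimensional generating function, no spectral radius and no prior knowledge of the process without the loop. We also recover monotonicity in the quasi-transitive case, and we construct an irreducible branching random walk where strong and non-strong local survival alternate infinitely often.
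\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Galton--Watson process either dies out or lives forever, and its mean number of children decides whether the second outcome is possible. In a branching random walk (BRW) every particle also has a position, so there are several ways of living forever. Survival is \emph{global} if infinitely many particles are born, and \emph{local} if infinitely many are born in a given finite set. When local survival has positive probability, it is called \emph{strong} if it is as likely as global survival, and \emph{non-strong} otherwise (see \cite{GMPV, Muller} for early work on this distinction).

In continuous time all birth rates are multiplied by a speed $\lambda>0$, and raising $\lambda$ helps both local and global survival. Bertacchi and Zucca proved that it can nevertheless destroy strong local survival (\cite[Example 4.2]{BZ14}; see also their survey \cite{BZ12}). On the homogeneous tree of degree $d\ge3$ with a loop of rate $\kappa>d$, a surviving BRW has strong local survival if $\lambda\le 1/d$ or $\lambda>1/(2\sqrt{d-1})$, and non-strong local survival in between. They also proved that this cannot happen for an irreducible quasi-transitive BRW. Our purpose is to give a simpler proof of their result, stated below as Theorem~\ref{th:main} and Corollary~\ref{cor:qt}.

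The known proofs start from the phase diagram of the tree without the loop (whose critical values go back to \cite{MS}) and transfer it to the tree with the loop. In \cite{BZ14} the critical values are obtained from general criteria for local and global survival \cite{BZ09} and from the spectral radius of the tree \cite[Lemma 1.24]{Woess}. The upper strong phase comes from a uniqueness theorem for fixed points of an infinite-dimensional generating function. That theorem rests on a maximum principle, proved by conditioning on survival, and on two lemmas which yield strict convexity \cite[Proposition 2.4, Theorem 3.4, Lemmas 5.1 and 5.2]{BZ14}. The same authors later obtained uniqueness by martingale methods \cite{BZ24}, extending a result of Moyal \cite{Moyal}. In \cite{BZ25}, the work closest to ours, they simplified the transfer by means of a comparison theorem for locally modified BRWs, which they derived from \cite[Theorem 4.1]{BBHZ}.

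We do not use the phase diagram of the tree without the loop. Away from the loop, the distances of the particles from it form a translation invariant BRW on $\Z$. For this BRW consider two events: $S$, that the population is infinite, and $D\subseteq S$, that it is unbounded to the left. The population on the tree can survive while avoiding the loop exactly when $\pr(S\setminus D)>0$. Now $\pr(S)$ and $\pr(D)$ solve the same scalar equation, so $\pr(D)$ is either $0$ or $\pr(S)$. The non-strong phase is therefore
\[
\{\lambda\colon \pr(S)>0=\pr(D)\}.
\]
Each of $S$ and $D$ is the survival event of a Galton--Watson process, and it only remains to compare two means with $1$. This gives all three phases at once, with their endpoints. The only other tool is L\'evy's zero--one law, which serves to pass from the site of the loop to arbitrary finite sets and to treat the quasi-transitive case.

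What we contribute is this description of the non-strong phase; the ingredients are known. The example and the idea of looking at survival without visits to the loop are from \cite{BZ14}. The threshold for $\kappa$ in Theorem~\ref{th:main}, and the computation of the first critical value from the first-return series, appear in \cite{BZ25}. The Galton--Watson process of returns to a site is used in \cite{GM, Muller}. The one formed by first passages to successive levels is the lattice version of a process of Neveu for branching Brownian motion (\cite{Neveu}; see also \cite[Section 3]{Maillard}), and first-passage counts on trees are used by Hueter and Lalley \cite{HL}. The dichotomy for $\pr(D)$ is the usual zero--one argument for inherited properties of Galton--Watson trees \cite[Section 5.1]{LP}.

The paper is organized as follows. Section~\ref{sec:basic} describes the model and the classical facts that we use. In Section~\ref{sec:survival} we reduce strong local survival to two conditions (Proposition~\ref{pro:criteria}), settle the second of them on $\Z$ (Proposition~\ref{pro:line}) and state the main theorem. Section~\ref{sec:examples} contains two further examples, one of which has infinitely many phases. The proofs are in Section~\ref{sec:proofs}. The results of \cite{BZ14} on general fixed points and on amenability are neither used nor reproved.

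\section{Basic definitions and preliminaries}\label{sec:basic}

\subsection{Continuous-time branching random walks}\label{subsec:brw}

Let $X$ be a countable set and let $K=(k_{xy})_{x,y\in X}$ be a nonzero, nonnegative matrix with bounded row sums $k(x):=\sum_y k_{xy}$. In the BRW $(X,K)$ with speed $\lambda>0$, a particle at $x$ lives for an exponential time of mean $1$, during which it places children at $y$ at rate $\lambda k_{xy}$. Particles behave independently, and the process starts from a single particle. The BRW is \emph{irreducible} if from every site one can reach every other by steps of positive rate. It is \emph{quasi transitive} if the group of bijections of $X$ which preserve $K$ has finitely many orbits.

Only the genealogy and the positions will matter. The \emph{family} of a particle consists of the particle and all its descendants; a particle is not counted among its own ancestors. We write wpp for ``with positive probability''. A particle has finitely many children, and wpp it has none. In particular every generation is finite. A particle at $x$ has on average $\lambda k_{xy}$ children at $y$. Hence, starting from $x_0$, the expected number of particles of generation $n$ whose ancestral line occupies $x_0,\dots,x_n$ is
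\begin{equation}\label{eq:path}
\lambda^n k_{x_0x_1}\cdots k_{x_{n-1}x_n}.
\end{equation}

We use the \emph{branching property} in the following form. Select some particles by looking only at the positions along their own ancestral lines, in such a way that none descends from another. Then, given the rest of the process, their families are independent BRWs. Indeed, one can construct the process with the selected particles frozen, and let them breed afterwards.

\subsection{Survival and escape}\label{subsec:survival}

\begin{defn}\label{def:survival}
\emph{Survival in} $A\subseteq X$ is the event that infinitely many particles are born in $A$, or equivalently that infinitely many generations meet $A$. Its probability, starting from $x$, is denoted by $1-\q(x,A)$. We put $\q(x,y):=\q(x,\{y\})$ and $\bq(x):=\q(x,X)$. Local survival in $A$ starting from $x$ is \emph{strong} if $\bq(x)=\q(x,A)<1$, and \emph{non-strong} if $\bq(x)<\q(x,A)<1$.
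\end{defn}

These are the notions of \cite{BZ14}. Fix a site $o\in X$. The global and local critical parameters are
\[
\lambda_w:=\inf\{\lambda\colon \bq(o)<1\},\qquad \lambda_s:=\inf\{\lambda\colon \q(o,o)<1\}.
\]

\begin{defn}\label{def:escape}
A family \emph{escapes} $o$ if it is infinite and has no member at $o$. The BRW \emph{can escape} $o$ if, for some $y\in X$, the family of a particle at $y$ escapes $o$ wpp.
\end{defn}

Whether the BRW can escape $o$ does not depend on the rates $k_{oy}$, $y\in X$.

\subsection{Classical facts}\label{subsec:classical}

Consider a Galton--Watson process whose offspring law has mean $m\in[0,\infty]$ and gives positive mass to $0$. The following facts can be found in \cite[Chapter I]{AN}.
\begin{itemize}
\item[(GW1)] The process survives wpp if and only if $m>1$.
\item[(GW2)] The only fixed points in $[0,1]$ of the offspring generating function are $1$ and the extinction probability.
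\end{itemize}
In (GW1) we allow infinitely many children. If this has positive probability then $m=\infty$, and survival wpp follows by truncation. In all cases the total population is infinite wpp if and only if $m>1$.

L\'evy's zero--one law states that $\pr(V\mid\mathcal F_n)\to\mathbf 1_V$ almost surely, for every filtration $\{\mathcal F_n\}$ and every $V\in\sigma(\bigcup_n\mathcal F_n)$ (see \cite[Section 14.2]{Williams}).

\section{Conditions for strong local survival}\label{sec:survival}

\subsection{Returns and escapes}\label{subsec:general}

The three statements of this subsection are known, and we prove them in Section~\ref{sec:proofs} to keep the paper self-contained. The first is standard (compare \cite[Lemma 3.3]{BP} and \cite{Muller, BZ24}).

\begin{lem}\label{lem:target}
Let $A\subseteq X$, $y\in X$ and $\varepsilon>0$. Suppose that the family of a particle at any site of $A$ has a member at $y$ with probability at least $\varepsilon$. Then survival in $A$ almost surely implies survival in $\{y\}$. In particular, if the BRW is irreducible, then $\q(x,A)=\q(x,o)$ for all $x\in X$ and all finite nonempty $A$.
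\end{lem}

Start the BRW at $o$, and let $R(\lambda)\in[0,\infty]$ be the expected number of later particles at $o$ whose only ancestor at $o$ is the initial particle. For part (1) of the next proposition see \cite{GM, BZ09}. Part (2) is a form of \cite[Theorem 3.3]{BZ14}.

\begin{pro}\label{pro:criteria}
Let $(X,K)$ be irreducible, let $x\in X$ and let $A\subseteq X$ be finite and nonempty.
\begin{enumerate}
\item $\q(x,A)<1$ if and only if $R(\lambda)>1$, and this holds if and only if $\lambda>\lambda_s$.
\item $\bq(x)<\q(x,A)$ if and only if the BRW can escape $o$.
\end{enumerate}
\end{pro}

Taking $A=X$ in Lemma~\ref{lem:target} gives the monotone case (\cite[Corollary 3.6]{BZ14}; see \cite{Muller} for BRWs without death).

\begin{cor}\label{cor:qt}
If an irreducible quasi-transitive BRW satisfies $\q(o,o)<1$, then $\bq(x)=\q(x,A)<1$ for all $x$ and all finite nonempty $A$. Thus it has strong local survival if and only if $\lambda>\lambda_s$.
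\end{cor}

\subsection{Escape on the line}\label{subsec:line}

Let $0<a<b$, and consider the BRW on $\Z$ whose only nonzero rates are $k_{n,n-1}=a$ and $k_{n,n+1}=b$. Start it at $0$. For $j\ge0$ let $Z_j$ be the number of particles at $-j$ with no ancestor at $-j$, and put $F=F(\lambda):=\E Z_1\in[0,\infty]$. The following is the main step.

\begin{pro}\label{pro:line}
$\ $
\begin{enumerate}
\item We have $F=\lambda a+\lambda bF^2$. Moreover $F<1$ if $\lambda\le1/(2\sqrt{ab})$, and $F=\infty$ otherwise.
\item There exists $n\ge1$ such that the family of a particle at $n$ escapes $0$ wpp if and only if
\[
\frac1{a+b}<\lambda\le\frac1{2\sqrt{ab}}.
\]
\end{enumerate}
\end{pro}

\subsection{The homogeneous tree with a loop}\label{subsec:tree}

Let $\T_d$ be the homogeneous tree of degree $d\ge3$, with root $o$. Put $k_{xy}=1$ if $x$ and $y$ are neighbors, $k_{oo}=\kappa$, and $k_{xy}=0$ otherwise. This BRW is irreducible.

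\begin{teo}[Bertacchi and Zucca]\label{th:main}
Let $\kappa>d(d-2)/(d-1)$, for instance $\kappa>d$. Then
\[
\lambda_w=\lambda_s=\frac{2}{d\sqrt{\kappa^2+4}-(d-2)\kappa}<\min\Big(\frac1d,\frac1\kappa\Big),
\]
and the following hold for every $x\in\T_d$ and every finite nonempty $A\subseteq\T_d$.
\begin{enumerate}
\item If $\lambda\le\lambda_s$, there is global extinction: $\bq(x)=1$.
\item If $\lambda_s<\lambda\le1/d$, there is strong local survival: $\bq(x)=\q(x,A)<1$.
\item If $1/d<\lambda\le1/(2\sqrt{d-1})$, there is non-strong local survival: $\bq(x)<\q(x,A)<1$.
\item If $\lambda>1/(2\sqrt{d-1})$, there is strong local survival: $\bq(x)=\q(x,A)<1$.
\end{enumerate}
All four ranges are nonempty. In particular, strong local survival is not monotone in $\lambda$.
\end{teo}

\section{Examples}\label{sec:examples}

It is remarked in \cite{BZ14} that a loop breaks monotonicity in any BRW which, for some speed, survives globally but not locally. Proposition~\ref{pro:criteria} gives this too.

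\begin{exmp}\label{ex:general}
Let $(X,K)$ be irreducible, and suppose that $\bq(o)<\q(o,o)=1$ for some speed $\lambda_1$. Then the BRW can escape $o$ at speed $\lambda_1$. Put $\bar k:=\sup_xk(x)$. For $\lambda<1/\bar k$ the BRW cannot escape $o$, since every family has finite expected size by \eqref{eq:path}. In particular $\lambda_1\ge1/\bar k$.

Now raise $k_{oo}$ to a value $\kappa>\bar k$. This has no effect on escape, while the new process has $R(\lambda)\ge\lambda\kappa$. So the new process has strong local survival for $1/\kappa<\lambda<1/\bar k$, and non-strong local survival at the larger speed $\lambda_1$.
\end{exmp}

By varying $a$ and $b$ in Proposition~\ref{pro:line}, we can prescribe the non-strong phase. We glue half-lines at their origins (two trees glued at their roots are studied in \cite[Section 5]{BZ26}).

\begin{exmp}\label{ex:many}
Let $1\le\alpha_i<\beta_i<\infty$ for $i\ge1$, and put
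\[
a_i:=\tfrac12\Big(\alpha_i^{-1}-\sqrt{\alpha_i^{-2}-\beta_i^{-2}}\Big),\qquad
b_i:=\tfrac12\Big(\alpha_i^{-1}+\sqrt{\alpha_i^{-2}-\beta_i^{-2}}\Big).
\]
Then $0<a_i<b_i$, $1/(a_i+b_i)=\alpha_i$ and $1/(2\sqrt{a_ib_i})=\beta_i$. Let $X:=\{o\}\cup\{(i,n)\colon i,n\ge1\}$, and read $(i,0)$ as $o$. From $(i,n)$, $n\ge1$, let the rates be $a_i$ to $(i,n-1)$ and $b_i$ to $(i,n+1)$. From $o$ let them be $2$ to $o$ and $2^{-i}$ to $(i,1)$. This BRW is irreducible, $k(x)\le3$ for all $x$, and $R(\lambda)\ge2\lambda$.

A family which escapes $o$ stays in one half-line. Hence, by Propositions~\ref{pro:criteria} and \ref{pro:line}, there is non-strong local survival if and only if
\[
\lambda\in\bigcup_{i\ge1}(\alpha_i,\beta_i],
\]
and there is strong local survival for every other $\lambda>1/2$. With $\alpha_i=2i-1$ and $\beta_i=2i$, the two behaviors alternate infinitely often.
\end{exmp}

\section{Proofs}\label{sec:proofs}

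\begin{proof}[Proof of Lemma~\ref{lem:target}]
Let $\mathcal F_n$ be generated by the genealogy and the positions up to generation $n$. Let $V_m$ be the event that no generation $n\ge m$ has a particle at $y$. If $n\ge m$ and generation $n$ meets $A$, then $\pr(V_m\mid\mathcal F_n)\le1-\varepsilon$. By L\'evy's law these conditional probabilities tend to $1$ almost surely on $V_m$. So almost surely on $\bigcup_mV_m$ only finitely many generations meet $A$, which is the first claim.

For an irreducible BRW, every finite $A$ and every $y$ satisfy the hypothesis with some $\varepsilon>0$. Choosing $y\in A$ we get $\q(x,o)\le\q(x,A)\le\q(x,y)\le\q(x,o)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:criteria}]
By Lemma~\ref{lem:target} we may take $A=\{o\}$.

(1) From each of $x$ and $o$ the other is reached wpp, so we may take $x=o$. Regard each later particle at $o$ as a child of its most recent ancestor at $o$. By the branching property the particles at $o$ then form a Galton--Watson tree with mean $R(\lambda)$, and (GW1) gives the first equivalence. By \eqref{eq:path}, $R$ is a power series with nonnegative coefficients. It is thus nondecreasing and left-continuous, whence $\{R>1\}=(\lambda_s,\infty)$.

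(2) The difference $\q(x,o)-\bq(x)$ is the probability of the event $B$ that infinitely many particles are born, but only finitely many at $o$. On $B$, take a generation later than all those which meet $o$. It is finite, so one of its members has an infinite family, and this family escapes $o$. If the BRW cannot escape $o$, then each generation has probability $0$ of containing such a member, and so $\pr(B)=0$.

Conversely, suppose that the family of a particle at $y$ escapes $o$ wpp. Take a path $x=x_0,\dots,x_n=y$ whose steps have positive rates. With positive probability, generation $i$ consists of a single particle at $x_i$ for every $i\le n$, and the family of the last of these particles escapes $o$. Then $B$ occurs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qt}]
By irreducibility $\q(x,o)<1$ for all $x$. By Lemma~\ref{lem:target} we have $\q(x,o)=\q(x,x)$, which takes finitely many values by quasi transitivity. So $\varepsilon:=\min_x(1-\q(x,o))$ is positive, and Lemma~\ref{lem:target} applies with $A=X$ and $y=o$. It gives $\bq(x)=\q(x,o)$, and the right-hand side equals $\q(x,A)$ for all finite nonempty $A$. The last assertion follows from Proposition~\ref{pro:criteria}(1).
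\end{proof}

The proofs of Lemma~\ref{lem:target} and of the first assertion of Corollary~\ref{cor:qt} do not use the form of the offspring laws. They apply unchanged to the general discrete-time BRWs of \cite{BZ14}.

\begin{proof}[Proof of Proposition~\ref{pro:line}]
Ancestral lines move by steps $\pm1$, so each particle counted by $Z_{j+1}$ descends from exactly one particle counted by $Z_j$. By the branching property and translation invariance, $\{Z_j\}_{j\ge0}$ is a Galton--Watson process with mean $F$.

(1) The initial particle has on average $\lambda a$ children at $-1$, each of which contributes $1$ to $Z_1$. It has on average $\lambda b$ children at $1$, each of which contributes a copy of $Z_2$. Therefore $F=\lambda a+\lambda bF^2$ in $[0,\infty]$. If $\lambda>1/(2\sqrt{ab})$ this equation has no real root, so $F=\infty$.

Let $\lambda\le1/(2\sqrt{ab})$. Let $F_t$ be the expected number of particles counted by $Z_1$ whose generation in the BRW is at most $t$. Then $F_0=0$ and $F_t\uparrow F$. The same decomposition gives $F_{t+1}\le\lambda a+\lambda bF_t^2$, because each of the two passages, from $1$ to $0$ and from $0$ to $-1$, takes at most $t$ generations. If $F_t\le\sqrt{a/b}$, then $F_{t+1}\le2\lambda a\le\sqrt{a/b}$. By induction, $F\le\sqrt{a/b}<1$.

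(2) Start the BRW at $0$. Let $S$ be the event that the population is infinite, and let $D\subseteq S$ be the event that its set of positions is unbounded below. Then $S\setminus D$ is the event that the initial family escapes $-n$ for some $n\ge1$. By translation invariance, we have to decide when $\pr(S\setminus D)>0$.

The sizes of the generations form a Galton--Watson process with mean $\lambda(a+b)$ and survival event $S$. Let $\varphi$ be its offspring generating function. The positions of a family are bounded below with probability $1-\pr(D)$, wherever the family starts. They are bounded below if and only if the same holds for the family of each of the finitely many children of its first particle. Hence
\[
1-\pr(D)=\varphi\big(1-\pr(D)\big).
\]
By (GW2), $\pr(D)$ is either $0$ or $\pr(S)$. So $\pr(S\setminus D)>0$ if and only if $\pr(S)>0$ and $\pr(D)=0$.

By (GW1), the first condition means $\lambda(a+b)>1$. Since $D$ is the survival event of $\{Z_j\}$, the second means $F\le1$. By part (1) this is $\lambda\le1/(2\sqrt{ab})$.
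\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
A particle outside $o$ places children one step closer to $o$ at rate $\lambda$, and one step farther at total rate $\lambda(d-1)$. Consider a family started outside $o$ and discard the descendants of its members at $o$. The distances from $o$ then form the BRW of Section~\ref{subsec:line} with $a=1$ and $b=d-1$, in which the descendants of particles at $0$ have been discarded. Discarding affects neither escape nor first arrivals at $o$. Hence, by Proposition~\ref{pro:line}(2),
\begin{equation}\label{eq:window}
\text{the BRW can escape }o\iff\frac1d<\lambda\le\frac1{2\sqrt{d-1}}.
\end{equation}
This interval is nonempty, since $d^2-4(d-1)=(d-2)^2>0$.

A particle at $o$ has on average $\lambda\kappa$ children at $o$ and $\lambda d$ children at distance $1$. Together with Proposition~\ref{pro:line}(1), this gives
\begin{equation}\label{eq:R}
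R(\lambda)=\lambda(\kappa+dF),\qquad F=\lambda\big(1+(d-1)F^2\big).
\end{equation}
At $\lambda=1/d$ the roots of the second equation are $1$ and $1/(d-1)$, and $F<1$. Therefore
\[
1<R(1/d)=\frac\kappa d+\frac1{d-1}<\infty .
\]
The power series $R$ is thus continuous on $[0,1/d]$, and $R(0)=0$. By Proposition~\ref{pro:criteria}(1) we get $0<\lambda_s<1/d$ and $R(\lambda_s)=1$. Assertions (1)--(4) now follow from Proposition~\ref{pro:criteria} and \eqref{eq:window}, and they imply $\lambda_w=\lambda_s$.

Finally, at $\lambda=\lambda_s$ the first equation in \eqref{eq:R} reads $\lambda_s=1/(\kappa+dF)$, and the second becomes $F^2+\kappa F=1$. So $F=(\sqrt{\kappa^2+4}-\kappa)/2>0$, which gives the stated value of $\lambda_s$ and the bound $\lambda_s<1/\kappa$.
\end{proof}

\end{document}
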